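\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\RR{{\mathbb R}}
\newcommand\Sp{{\mathbb S^2}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cG{{\mathcal G}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\one{{\bf 1}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Renormalized solutions without defect measure]
{Boltzmann equation without angular cutoff: large solutions without defect measure for screened potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q20, 76P05, 82C40}
\keywords{Boltzmann equation, non-cutoff cross sections, renormalized solutions, defect measure, Debye--Yukawa potential.}

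\begin{abstract}
For large data and without angular cutoff, the solutions of the inhomogeneous Boltzmann equation constructed by Alexandre and Villani satisfy the equation only up to a non-negative defect measure. We prove that this measure vanishes when the angular singularity is at most a power of a logarithm, for hard and soft kinetic factors. Consequently, every datum with finite mass, second moments and entropy has a global renormalized solution with no defect, and such solutions form a strongly compact class. The hypotheses are verified for the exact, untruncated cross sections of the Debye--Yukawa potential and of the other exponentially screened inverse power laws. Unscreened inverse power laws are not covered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Near equilibrium, the Boltzmann equation without angular cutoff has global solutions, by the works of Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY} and of Gressman and Strain \cite{GS}. The introduction of \cite{AMUXY} points out that a basic existence theorem is missing for large data. Indeed, the functions constructed by Alexandre and Villani \cite{AV} are only known to satisfy an inequality in place of the equation. The purpose of this paper is to obtain the equation itself, for a class of interactions of infinite range that contains the screened Coulomb potential.

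Consider the Cauchy problem
\begin{equation}\label{BE}
\cT f:=f_t+v\cdot\nabla_xf=Q(f,f),\qquad f|_{t=0}=f_0,\qquad x,v\in\RR^3,
\end{equation}
where
\[
Q(g,f)=\int_{\RR^3}\int_{\Sp}B(r,\theta)\{g'_*f'-g_*f\}\,d\sigma dv_*,
\]
\[
v'=\frac{v+v_*}2+\frac r2\sigma,\quad v'_*=\frac{v+v_*}2-\frac r2\sigma,\quad
r=|v-v_*|,\quad \cos\theta=\frac{v-v_*}{r}\cdot\sigma .
\]
The kernel $B\ge0$ is symmetrized, so that $0<\theta\le\pi/2$. The model case is
\[
B^\flat(r,\theta)=r^\gamma b(\theta),\qquad -3<\gamma\le1,\quad b\ge0,
\]
where, for some $k>0$,
\begin{equation}\label{H1}
N(\varepsilon):=\int_{\theta\ge\varepsilon}b\,d\sigma\longrightarrow\infty
\quad\text{and}\quad N(\varepsilon)\lesssim|\log\varepsilon|^k
\qquad\text{as }\varepsilon\to0 .
\end{equation}
No regularity or pointwise lower bound is required of $b$. This includes the kernels $b\approx\theta^{-2}|\log\theta|^m$, $m\ge0$, used for potentials of Debye--Yukawa type in \cite{MUXY,BHRV,GL}.

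Exact cross sections are not products, so we allow a perturbation. Put $\tilde r=r/\cos(\theta/2)$. We assume that there are $C>0$ and a kernel $B^0\ge0$ such that, with $\bar B=B^\flat+B^0$,
\begin{gather}
C^{-1}B^\flat-B^0\le B\le CB^\flat+B^0,\qquad
|B(\tilde r,\theta)-B(r,\theta)|\le C\theta\,\bar B(r,\theta),\label{H2}\\
\int_{\Sp}\big(B^0(r,\theta)+B^0(\tilde r,\theta)\big)d\sigma\le C\big(r^\gamma+\la r\ra^{3/2}\big).\label{H3}
\end{gather}
The model case corresponds to $B^0=0$.

We next recall the renormalized formulation of \cite{AV}. A function $\beta\in C^2([0,\infty))$ is called \emph{admissible} if it is bounded, non-decreasing and concave, and $\beta(0)=0$. The standard example is $\beta_0(z)=z/(1+z)$. Derivatives of $\beta$ are denoted by dots. Formally, $\dot\beta(f)Q(f,f)=\cR_1+\cR_2+\cR_3$, where
\begin{align*}
\cR_1&=\big(f\dot\beta(f)-\beta(f)\big)\,S*_vf,\qquad
S=\int_{\Sp}\Big(\frac{B(\tilde r,\theta)}{\cos^3(\theta/2)}-B(r,\theta)\Big)d\sigma,\\
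\int\cR_2\,\varphi\,dv&=\iiint Bf_*\beta(f)(\varphi'-\varphi)\,d\sigma dv_*dv,\\
\cR_3&=\iint Bf'_*\,\Gamma_\beta(f,f')\,d\sigma dv_*,
\end{align*}
and $\Gamma_\beta(z,z')=\beta(z)+\dot\beta(z)(z'-z)-\beta(z')\ge0$. Write
\[
P=ff_*,\qquad P'=f'f'_*,\qquad e=(P'-P)\log(P'/P).
\]

\begin{defi}\label{def}
A non-negative function $f$, weakly continuous from $[0,\infty)$ to $L^1(\RR^6)$, is a renormalized solution if, for every $T>0$,
\begin{equation}\label{apriori}
\sup_{t\le T}\iint f\big(1+|x|^2+|v|^2+|\log f|\big)dxdv
+\int_0^T\!\!\int\iiint Be\,d\sigma dv_*dv\,dxdt\le C_T,
\end{equation}
and if, for every admissible $\beta$, we have $\cR_3\in L^1_{loc}$ and
\begin{equation}\label{ren}
\cT\beta(f)=\cR_1+\cR_2+\cR_3\qquad\text{in }\mathcal D'((0,\infty)\times\RR^6).
\end{equation}
\end{defi}

In \cite{AV}, \eqref{ren} is obtained with $\ge$ in place of $=$. The difference between the two sides is the defect measure. Our main result is the following.

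\begin{theo}\label{thm1}
Assume \eqref{H1}--\eqref{H3}. Let $f_0\ge0$ satisfy
\[
\iint f_0\big(1+|x|^2+|v|^2+|\log f_0|\big)dxdv<\infty .
\]
Then \eqref{BE} has a global renormalized solution $f$, with $f(t)\to f_0$ in $L^1$ as $t\to0$. It conserves mass locally and globally, it conserves the total momentum, and its energy never exceeds that of $f_0$. With $H(f)=\iint f\log f$, it satisfies, for all $t$,
\[
H(f(t))+\frac14\int_0^t\!\!\int\iiint Be\le H(f_0).
\]
\end{theo}

This follows from a stability theorem, which shows that no limit of cutoff solutions carries a defect.

\begin{theo}\label{thm2}
Assume \eqref{H1}--\eqref{H3}. Let $0\le\theta_n\to0$, and let $f_n$ be renormalized solutions for the kernels $B\one_{\theta\ge\theta_n}$, with $C_T$ independent of $n$. Then a subsequence converges, strongly in $L^1((0,T)\times\RR^6)$ for every $T$ and weakly at every time, to a renormalized solution for the kernel $B$. For every admissible $\beta$, the terms $\cR_3$ converge strongly in $L^1_{loc}((0,\infty)\times\RR^6)$.
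\end{theo}

\begin{coro}\label{cor}
Both theorems hold for the exact classical cross section of the potential
\[
U(\rho)=c\,\rho^{-\alpha}e^{-\rho/\ell},\qquad \alpha\ge1,\quad c,\ell>0 .
\]
The case $\alpha=1$ is the Debye--Yukawa potential.
\end{coro}

\begin{rema}
The results do not extend here to unscreened inverse power laws, for which $b\approx\theta^{-2-2s}$. The proof needs $N(\varepsilon^A)\lesssim N(\varepsilon)$ along a sequence $\varepsilon\to0$, for a large $A$, and this fails when $s>0$. No uniqueness is claimed.
\end{rema}

We now discuss earlier work. With angular cutoff, renormalized solutions are due to DiPerna and Lions \cite{DL1,DL3}. A defect measure appears for the Landau equation in \cite{Vi}, and for the non-cutoff Boltzmann equation in \cite{AV}, where strong compactness is also proved using the coercivity estimates of \cite{ADVW}. Ars\'enio and Saint-Raymond \cite{AS} showed that the defect is controlled by the entropy dissipation. It is still present in the recent approximation theorem of Erbar and He \cite{EH}. For logarithmic singularities, the papers \cite{MUXY,BHRV,GL} concern the spatially homogeneous equation. Regularity of large inhomogeneous solutions is known for inverse power laws under bounds on the hydrodynamic quantities \cite{IS}, which are not available a priori.

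A preprint of Luo and Nie \cite{LN} announces that the defect vanishes for inverse power laws with $0\le\gamma\le1$. Its range meets ours only at the endpoint $\gamma=1$, $b\approx\theta^{-2}$. The argument outlined in its introduction bounds the small-angle part of $\iint B(g'-g)^2d\sigma dv$ by $\|g\|^2_{H^s}$, times a constant that tends to zero with the angle. We do not see how such a bound can hold. For $g=\varphi(v)\cos(\xi\cdot v)$, $s>0$ and $|\xi|\to\infty$, the full integral and $\|g\|_{H^s}^2$ are both of order $|\xi|^{2s}$, while the angles above any fixed threshold contribute $O(1)$. Nothing from \cite{LN} is used below.

The strategy is as follows. The defect for $\beta$ has mass at most a constant times $\sup_z z|\ddot\beta(z)|$, so it is small for very slow truncations. We transfer this smallness to every $\beta$ by a chain rule. This scheme is known for parabolic equations and reaction--diffusion systems \cite{BM,Fi}. Here the obstacle is that the chain rule requires mollification to be bounded for a Dirichlet form whose coefficient is $f$ itself. Thus $f$ must be compared with its translates, although its density may vanish or be unbounded. Two estimates achieve this.

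The first is a coercivity estimate that is \emph{linear} in the set of collision partners. It degenerates in vacuum at exactly the rate that the chain rule can afford. The second concerns dense regions. The entropy dissipation makes the velocity average of the level set $\{f\approx\lambda\}$ regular below the length $\lambda^{-1/2}$, while this set has volume $O(\lambda^{-1})$. Hence the dense regions that matter are enclosed in a set of small perimeter, which the transport operator does not see.

Section 2 collects the properties of the renormalized operator. Section 3 contains the estimates in $v$ alone, and Section 4 those in all variables. The theorems are proved in Section 5, and Corollary \ref{cor} in the Appendix.

\smallskip
{\bf Notations:} We write $Y=(t,x)$, and $K$ is a compact subset of $(0,\infty)\times\RR^3$. Triple integrals are with respect to $d\sigma dv_*dv$. The ball $\{|v|\le R\}$ is $\cB_R$, always with $R\ge1$. We put
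\begin{gather*}
F=\sqrt f,\qquad D=\sqrt{P'}-\sqrt P,\qquad [u]=u(v')-u(v),\\
\varpi=\min(1,\theta\la r\ra),\qquad \one_R=\one_{\cB_R}(v)+\one_{\cB_R}(v'),\qquad
\|\varphi\|_*=\|\varphi\|_\infty+\|\nabla_v\varphi\|_\infty .
\end{gather*}
Note that $\min(1,|v-v'|)\le\varpi$. In any dimension, $j_\delta$ is a standard even mollifier supported in the ball of radius $\delta$, and $F^\delta=F*_vj_\delta$. The symbols $\lesssim$ and $\sim$ denote one-sided and two-sided bounds up to constants.

\section{The renormalized collision operator}

\subsection{Elementary bounds}
The measure $d\sigma dv_*dv$, together with $r$ and $\theta$, is preserved by the exchanges $(v,v_*)\leftrightarrow(v',v'_*)$ and $v\leftrightarrow v_*$. For fixed $v_*$ and $G\ge0$ we also have
\begin{equation}\label{cv}
\iint G(v',r,\theta)\,d\sigma dv=\iint\frac{G(v,\tilde r,\theta)}{\cos^3(\theta/2)}\,d\sigma dv .
\end{equation}
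This is the change of variables behind the cancellation lemma of \cite{ADVW}. It follows from polar coordinates centered at $v_*$, since $|v'-v_*|=r\cos(\theta/2)$. Finally, as in \cite{DL1},
\begin{equation}\label{DL}
4D^2\le e,\qquad \max(P',|P'-P|)\le LP+\frac e{\log L}\quad\text{for all }L>1 .
\end{equation}

\begin{lemm}\label{basic}
For $0<\theta_0\le\pi/2$ and all $v_*$,
\begin{align}
\iint\bar B\,\varpi\one_R\,d\sigma dv&\lesssim R^5\la v_*\ra^{3/2},\label{b1}\\
\iint\big(B^0+B^\flat\one_{\theta\ge\theta_0}\big)\one_R\,d\sigma dv&\lesssim(1+N(\theta_0))R^5\la v_*\ra^{3/2},\label{b2}\\
\iint\bar B\one_{\theta\le\theta_0}\,\varpi\one_R\,d\sigma dv&\lesssim\theta_0^{1/3}R^5\la v_*\ra^{2}.\label{b3}
\end{align}
\end{lemm}

\begin{proof}
Summing \eqref{H1} over dyadic ranges of angles gives $\int_{\theta\le\theta_0}\theta^{1/2}b\,d\sigma\lesssim\theta_0^{1/3}$. We use $\varpi\le(\theta\la r\ra)^{1/2}$, except in the $B^0$ part of \eqref{b1}, where we use $\varpi\le1$. The terms containing $\one_{\cB_R}(v)$ are then bounded by \eqref{H3} and
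\[
\int_{\cB_R}\big(r^\gamma\one_{r\le1}+\la r\ra^l\big)dv\lesssim R^5\la v_*\ra^l,\qquad 0\le l\le2 .
\]
The terms containing $\one_{\cB_R}(v')$ are treated in the same way after \eqref{cv}, because $r\le\tilde r\le\sqrt2\,r$.
\end{proof}

The integrands in Lemma \ref{basic} are invariant under the pre-post collisional exchange. Hence they may be integrated against $f'_*$ as well as $f_*$.

For an interval $I$ of angles, let $\cR_i^I$ be defined with $B\one_I$ in place of $B$. An admissible $\beta$ satisfies $0\le z\dot\beta(z)\le\beta(z)$, and by \eqref{H2} the integrand of $S$ is $O(\theta\bar B)$. Therefore, for $\varphi$ supported in $\cB_R$,
\begin{equation}\label{R12}
\Big|\int\cR_1^I\varphi\,dv\Big|+\Big|\int\cR_2^I\varphi\,dv\Big|
\lesssim\|\beta\|_\infty\|\varphi\|_*\iiint\bar B\one_I\,\varpi f_*\one_R .
\end{equation}

\begin{lemm}\label{alg}
Let $I=[\theta_1,\theta_0]$ with $\theta_1>0$. Let $f=f(v)\ge0$ have finite mass and energy, with $\iiint B\one_Ie<\infty$. For admissible $\beta$ and $\varphi\in C^1_c$,
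\[
\int(\cR_1^I+\cR_2^I+\cR_3^I)\varphi\,dv=\iiint B\one_I(P'-P)\varphi\dot\beta(f)
=-\frac12\iiint B\one_I(P'-P)[\varphi\dot\beta(f)].
\]
\end{lemm}

\begin{proof}
We have the identity
\[
\dot\beta(f)(P'-P)=\big(f\dot\beta(f)-\beta(f)\big)(f'_*-f_*)+\big(f'_*\beta(f')-f_*\beta(f)\big)+f'_*\Gamma_\beta(f,f').
\]
Each term is integrable against $B\one_I\varphi$, by \eqref{b2}, \eqref{DL} and $\dot\beta(f)P\le\|\beta\|_\infty f_*$. Apply \eqref{cv}, with $v$ and $v_*$ exchanged, to the first term on the right. The pre-post collisional exchange gives the rest.
\end{proof}

\subsection{Dissipation bounds}
In this subsection the kernel may be $B$ or $B\one_{\theta\ge\theta_n}$. In the latter case all integrals are restricted to $\theta\ge\theta_n$. Constants may depend on $K$ and $C_T$, but not on $n$. For $0<a<1$, put
\[
E_a=E_a(Y)=\{v:\ a\le f(Y,v)\le1/a\}.
\]

\begin{lemm}\label{diss}
A renormalized solution satisfies, for all $\lambda>0$,
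\begin{align}
\int_K\iiint\bar B\,(f_*+f'_*)\,[\beta_0(f/\lambda)]^2\,\one_R&\lesssim R^5,\label{d1}\\
\int_K\iiint\bar B\,\one_{E_a\cap\cB_R}(v)\,(F'_*-F_*)^2&\le C_{a,R}.\label{d2}
\end{align}
\end{lemm}

\begin{proof}
Both integrands are at most $\bar B(f_*+f'_*)\one_R$, and $\bar B\lesssim B+B^0$. By \eqref{b2}, we may therefore replace $\bar B$ by $B$.

Test \eqref{ren}, for $\beta=\beta_0(\cdot/\lambda)$, with a non-negative cutoff equal to $1$ on $K\times\cB_{R+1}$. By \eqref{R12} and \eqref{b1}, the integral of $\cR_3$ over this set is $O(R^5)$. Moreover,
\[
\Gamma_{\beta_0}(z,z')=\frac{(z'-z)^2}{(1+z)^2(1+z')}\ge\big(\beta_0(z')-\beta_0(z)\big)^2,
\]
and $\one_R\le2\,\one_{\cB_{R+1}}(v)+\varpi\one_R$. This proves \eqref{d1} for $f'_*$. The term with $f_*$ is equal to it by symmetry.

For \eqref{d2}, let $v\in E_a$ and write $F(F'_*-F_*)=D-F'_*[F]$. If $f'\le2/a$, then $|[F]|\le C_a|[\beta_0(f)]|$. If $f'>2/a$, then $|[\beta_0(f)]|\ge1/C_a$, and we use $(F'_*-F_*)^2\le f_*+f'_*$. In both cases,
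\[
(F'_*-F_*)^2\le C_a\big(e+(f_*+f'_*)[\beta_0(f)]^2\big).
\]
Now apply \eqref{apriori} and \eqref{d1}.
\end{proof}

Let $\cA$ be the space of $\beta\in C^2([0,\infty))$ such that $\beta(0)=0$ and $\dot\beta$ has compact support. Set
\[
\kappa(\beta)=\sup_{z\ge0}z|\ddot\beta(z)|,\qquad
\cQ(u)=-\frac12\int\iiint B(P'-P)[u]\,dY .
\]
By splitting $\ddot\beta$ into its positive and negative parts, each $\beta\in\cA$ is the difference of two admissible elements of $\cA$, each with $\kappa\le\kappa(\beta)$.

\begin{lemm}\label{sym}
Let $f$ satisfy \eqref{apriori} and \eqref{d1}. For $\beta\in\cA$, $\lambda>0$ and $p=\lambda^{-1}\dot\beta(f/\lambda)$,
\begin{equation}\label{Qb}
\int_K\iiint B|P'-P|\Big(|[p]|+(|p|+|p'|)\varpi\Big)\one_R\le C_\beta R^3\big(\lambda^{-1}+\lambda^{-1/2}\big).
\end{equation}
If also $\cR_3\in L^1_{loc}$ for all admissible functions, then for $\beta\in\cA$ and every test function $\varphi$,
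\begin{equation}\label{Qform}
\la\cR_1+\cR_2+\cR_3,\varphi\ra=\cQ(\varphi\dot\beta(f)).
\end{equation}
\end{lemm}

\begin{proof}
The integrand vanishes unless $\min(f,f')\lesssim\lambda$. In that case
\[
|P'-P|=D^2+2|D|\min(P,P')^{1/2}\lesssim D^2+|D|\,\lambda^{1/2}(f_*+f'_*)^{1/2}.
\]
Also $\lambda|p|\lesssim1$ and $\lambda|[p]|\lesssim|[\beta_0(f/\lambda)]|$, since $\dot\beta$ is a Lipschitz function of $\beta_0$. The Cauchy--Schwarz inequality, \eqref{d1} and \eqref{b1} give \eqref{Qb}. Then \eqref{Qform} follows from Lemma \ref{alg} by letting $\theta_1\to0$.
\end{proof}

\section{Estimates in velocity space}

Here $f=f(v)\ge0$ has finite mass and energy.

\subsection{A coercivity estimate that is uniform near vacuum}
In the next proposition, the constants do not depend on the set $E$.

\begin{prop}\label{coer}
Let $E\subset\cB_R$ be measurable, let $\varepsilon>0$ be small, and put $\delta=\varepsilon^{64}$. Then
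\begin{multline*}
N(\varepsilon)\iint_{\varepsilon/2\le r\le1/\varepsilon}r^\gamma\,\one_E(v)\,|F-F^\delta|^2(v_*)\,dvdv_*\\
\lesssim\iiint B^\flat\one_{\theta\ge\varepsilon}\one_E(v)(F'_*-F_*)^2+C_R\int f\la v\ra\,dv .
\end{multline*}
\end{prop}

\begin{proof}
We exchange the names of $v$ and $v_*$. For each dyadic $l\in[\varepsilon/4,1/\varepsilon]$, tile $\RR^3$ by cubes $\Omega$ of side $l/100$ and center $c_\Omega$. Let $\phi$ be a smooth cutoff, equal to $1$ for $l/2\le|v-c_\Omega|\le3l$, supported in $l/4\le|v-c_\Omega|\le4l$, with $|\nabla\phi|\lesssim1/l$. Put
\[
g=\one_{E\cap\Omega},\qquad G=\phi F .
\]
If $v_*\in\Omega$ and $l\le r\le2l$, then $(F-F^\delta)(v)=(G-G^\delta)(v)$. So the left side of the proposition is at most a constant times
\begin{equation}\label{sum}
\sum_{l,\Omega}l^\gamma N(\varepsilon)\,\hat g(0)\,\|G-G^\delta\|^2_{L^2}.
\end{equation}

We use the following consequence of Bobylev's identity \cite[Section 5]{ADVW}:
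\begin{equation}\label{bob}
\iiint b\one_{\theta\ge\varepsilon}\,g_*[G]^2\gtrsim
\int|\hat G(\xi)|^2\int_{\theta\ge\varepsilon}b(\theta)\big(\hat g(0)-|\hat g(\xi^-)|\big)\,d\sigma d\xi .
\end{equation}
On the right, $\theta$ is the angle between $\xi$ and $\sigma$, $\xi^-=(\xi-|\xi|\sigma)/2$, and the integrand is non-negative.

For fixed $\theta$, the point $\xi^-$ runs over a circle of radius $s=\frac12|\xi|\sin\theta$ in a plane orthogonal to $\xi$. Let $\Pi$ be the projection on $\xi^\perp$, and $J_0$ the Bessel function. Since $|J_0(y)|\lesssim y^{-1/2}$, the mean of $|\hat g|^2$ on this circle is at most
\[
\iint_{\cB_R\times\cB_R}\big|J_0\big(s|\Pi(v-w)|\big)\big|\,dvdw\le C_Rs^{-1/2}.
\]
If $|\xi|\ge\delta^{-1/2}$ and $\theta\ge\varepsilon$, then $s\gtrsim\varepsilon^{-31}$, so the mean of $|\hat g|$ is at most $C_R\varepsilon^7$. If $|\xi|\le\delta^{-1/2}$, then $|1-\hat j_\delta(\xi)|^2\lesssim\delta$. Thus \eqref{bob} gives
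\[
N(\varepsilon)\,\hat g(0)\,\|G-G^\delta\|^2_{L^2}\lesssim
\iiint b\one_{\theta\ge\varepsilon}\,g_*[G]^2+C_RN(\varepsilon)\varepsilon^7\|f\|_{L^1}.
\]

The sum \eqref{sum} has at most $C_R\varepsilon^{-3}$ non-zero terms, and $l^\gamma\lesssim\varepsilon^{-3}$. So the error terms add up to at most $C_R\|f\|_{L^1}$.

In the main term, write $[G]=\phi[F]+F'[\phi]$. When $v_*\in\Omega$, both parts vanish unless $r\sim l$, and then $|[\phi]|\lesssim\theta$. Each pair $(v,v_*)$ therefore occurs for boundedly many $(l,\Omega)$. The main terms add up to at most a constant times
\[
\iiint B^\flat\one_{\theta\ge\varepsilon}\one_E(v_*)[F]^2+\iiint B^\flat\theta^2\one_{\cB_R}(v_*)f' .
\]
By \eqref{cv}, the last integral is at most $C_R\int f\la v\ra dv$.
\end{proof}

\subsection{An upper bound by the entropy dissipation}
The next estimate is in the spirit of \cite{AS}. What we need is the explicit factor $\kappa(\beta)$.

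\begin{prop}\label{ent}
Let $\beta\in\cA$ be admissible, $0\le\varphi\in C^1_c(\cB_R)$, $L>1$, and $I=[\theta_1,\theta_0]$ with $\theta_1\ge0$. Then
\[
\int\cR_3^I\varphi\,dv\le\|\varphi\|_\infty\Big(\kappa(\beta)+\frac{\dot\beta(0)}{\log L}\Big)\iiint B\one_Ie
+C_{R,\beta}\,L\,\theta_0^{1/3}\|\varphi\|_*\int f\la v\ra^2dv .
\]
\end{prop}

\begin{proof}
By monotone convergence we may assume $\theta_1>0$. We may also assume that the right side is finite and that $\kappa=\kappa(\beta)>0$. Put $p=\dot\beta(f)$ and $\tau=(p-p')/\kappa$. We claim that
\begin{equation}\label{young}
(P'-P)(p-p')\le\kappa e+f_*\Gamma_\beta(f',f).
\end{equation}
Only the case $P,P'>0$ needs a proof. Since $0\le-\ddot\beta(z)\le\kappa/z$, the number $f\exp\tau$ lies between $f$ and $f'$, and
\[
\Gamma_\beta(f',f)=\int_f^{f'}\big(\dot\beta(z)-p'\big)dz
\ge\kappa\int_f^{f\exp\tau}\Big(\tau-\log\frac zf\Big)dz=\kappa f(\exp\tau-1-\tau).
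\]
This holds for either order of $f$ and $f'$. Young's inequality gives
\[
(P'-P)\tau\le\Big(P'\log\frac{P'}P-P'+P\Big)+P(\exp\tau-1-\tau),
\]
and the first bracket is at most $e$. This proves \eqref{young}.

Multiply \eqref{young} by $B\one_I\varphi'$ and integrate. By symmetry, the last term gives $X:=\int\cR_3^I\varphi\,dv$, which is finite. On the left we write $\varphi'(p-p')=-[\varphi p]+p[\varphi]$ and apply Lemma \ref{alg}. The result is
\[
2X+2\int(\cR_1^I+\cR_2^I)\varphi\,dv+\iiint B\one_I(P'-P)p[\varphi]
\le\kappa\|\varphi\|_\infty\iiint B\one_Ie+X .
\]
By \eqref{DL}, we have $|P'-P|p\le L\|\beta\|_\infty f_*+\dot\beta(0)e/\log L$. The conclusion follows from \eqref{R12} and \eqref{b3}.
\end{proof}

\section{Estimates in the full space}

Fix $0\le\varrho\in C_c^\infty((1/2,2))$ with $\sum_{\lambda\in2^{\mathbb Z}}\varrho(z/\lambda)=1$ for $z>0$, and put $\zeta(z)=\sqrt z\,\varrho(z)$. For dyadic $\Lambda\ge1$, set
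\begin{equation}\label{FL}
F_\Lambda=\sum_{\lambda\in2^{\mathbb Z},\ 1/\Lambda\le\lambda\le\Lambda}\lambda^{1/2}\zeta(f/\lambda).
\end{equation}
Then $0\le F_\Lambda\le F$, and $F_\Lambda=F$ where $1/\Lambda\le f\le\Lambda$.

\subsection{Velocity averages at high levels}
We prove an averaging lemma of the type introduced in \cite{GLPS}, keeping track of the level $\lambda$. Combining averaging with the entropy dissipation is familiar from hydrodynamic limits \cite{GSR}.

\begin{lemm}\label{aver}
Let $f$ be one of the $f_n$ in Theorem \ref{thm2}. Fix $\chi_0\in C_c^\infty((0,\infty)\times\RR^3)$. For $\lambda>0$ and $\varphi\in C_c^\infty(\cB_R)$, put $m=\chi_0\int\zeta(f/\lambda)\varphi\,dv$. Then, for $y\in\RR^4$,
\[
\|m(\cdot+y)-m\|^2_{L^2(\RR^4)}\lesssim R^4\|\varphi\|_*^2\big(\lambda^{-1}+\lambda^{-5/6}\big)|y|^{1/3},
\]
uniformly in $n$, $\lambda$, $R$ and $\varphi$.
\end{lemm}

\begin{proof}
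Normalize $\|\varphi\|_*=1$, and let $G=\chi_0\zeta(f/\lambda)$. Then $\|G\|_{L^1}+\|G\|_{L^2}^2\lesssim1/\lambda$. By \eqref{ren} and Lemma \ref{sym}, for smooth $\psi$ vanishing when $|v|>R$,
\[
\Big|\int G\,\cT\psi\Big|\lesssim M\|\psi\|_*,\qquad M=R^3(\lambda^{-1}+\lambda^{-1/2}).
\]
Let $\Delta_i$, $i\in\mathbb Z$, be the Littlewood--Paley projections in $Y$. Put $u=\Delta_i^2m$. For $s\ge1$ and $\tau=2^{-i}s$, define
\[
\psi=-\varphi(v)\int_0^\infty\exp(-t_1/\tau)\,u(t+t_1,x+t_1v)\,dt_1 .
\]
Then $\varphi u=\cT\psi-\psi/\tau$. Since $\|m\|_\infty\lesssim R^3$, we have $\|\psi\|_*\lesssim R^32^{-i}s^2$.

For frequencies $|(\omega,\xi)|\sim2^i$,
\[
\int_{\cB_R}\frac{dv}{1+\tau^2(\omega+v\cdot\xi)^2}\lesssim\frac{R^3}s .
\]
Indeed, if $|\omega|\ge2R|\xi|$, the integrand is $O(s^{-2})$. Otherwise $|\xi|\gtrsim2^i/R$, and we integrate first in the direction of $\xi$. By Plancherel's theorem, $\|\psi/\tau\|^2_{L^2}\lesssim R^3s^{-1}\|\Delta_im\|_{L^2}^2$.

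Inserting these bounds in $\|\Delta_im\|^2_{L^2}=\int G\varphi u$, we obtain
\[
\|\Delta_im\|^2_{L^2}\lesssim R^3\Big(M2^{-i}s^2+\frac1{\lambda s}\Big).
\]
This also holds for $s<1$, because $\|m\|^2_{L^2}\lesssim R^3/\lambda$. Optimizing in $s$ gives
\[
\|\Delta_im\|^2_{L^2}\lesssim R^3(M2^{-i})^{1/3}\lambda^{-2/3}.
\]
It remains to sum $\min(1,2^i|y|)\|\Delta_im\|_{L^2}$ over $i$.
\end{proof}

\subsection{Compactness and the size of the defect}
The next proposition is essentially the compactness theorem of \cite{AV}. We include a short proof under the present hypotheses.

\begin{prop}\label{comp}
In the setting of Theorem \ref{thm2}, a subsequence of $f_n$ converges to a weakly continuous function $f$. The convergence is weak at every time, almost everywhere, and strong in $L^1((0,T)\times\RR^6;\la v\ra^{3/2})$ for every $T$.
\end{prop}

\begin{proof}
Given $M\ge2$, choose an admissible $\beta\in\cA$ with $\beta(z)=z$ on $[0,M]$ and $\kappa(\beta)\lesssim1/\log M$. For this, take $\dot\beta$ to be a fixed decreasing cutoff function of $\log z/\log M$. By \eqref{apriori}, $\|f_n(t)-\beta(f_n(t))\|_{L^1}\lesssim1/\log M$.

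Let $0\le\varphi\in C_c^\infty(\RR^6)$. From \eqref{ren}, \eqref{R12} and Proposition \ref{ent} with $L=M$, we get
\[
\Big|\iint\big(f_n(t_2)-f_n(t_1)\big)\varphi\Big|\le\frac{C_{T,\varphi}}{\log M}+C_{T,\varphi,M}|t_2-t_1|
\]
for almost all $t_1,t_2\le T$, and hence for all of them. The Dunford--Pettis and Arzel\`a--Ascoli theorems give the weak convergence and the weak continuity.

For the strong convergence, it suffices by \eqref{apriori} to show that $F_n=\sqrt{f_n}$ is relatively compact in $L^2(K\times\cB_R)$. The differences $F_n-(F_n)_\Lambda$ tend to zero in $L^2_{loc}$ as $\Lambda\to\infty$, uniformly in $n$. By Lemma \ref{aver}, the sequence $F_n^\delta$ is therefore relatively compact for each $\delta$. We must show that
\begin{equation}\label{unif}
\lim_{\delta\to0}\limsup_n\|F_n-F_n^\delta\|_{L^2(K\times\cB_R)}=0 .
\end{equation}
Given $\eta>0$, choose $a$ so that $f_n\one_{f_n\notin[a,1/a]}$ has integral at most $\eta$ on $K\times\cB_{R+1}$. Let $E^n(Y)=\{v\in\cB_{R+1}:a\le f_n\le1/a\}$.

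The points $Y$ with $|E^n|\le a\eta$ carry a mass $O(\eta)$ in $\cB_{R+1}$. They contribute $O(\eta)$ to the square of the norm in \eqref{unif}. At the other points, for $v_*\in\cB_R$ and small $\varepsilon$,
\[
\int_{E^n}r^\gamma\one_{\varepsilon/2\le r\le1/\varepsilon}\,dv\ge c_\eta>0 .
\]
By Proposition \ref{coer} and \eqref{d2}, these points contribute at most $C_\eta/N(\varepsilon)$ when $\delta=\varepsilon^{64}$ and $\theta_n\le\varepsilon$. Since $N(\varepsilon)\to\infty$, this proves \eqref{unif}.
\end{proof}

From now on $f$ denotes this limit. By Fatou's lemma it satisfies \eqref{apriori}, \eqref{d1} and \eqref{d2} for the full kernel. It also satisfies the conclusion of Lemma \ref{aver}.

\begin{prop}\label{defect}
For admissible $\beta$ we have $\cR_3\in L^1_{loc}$. For $\beta\in\cA$, the distribution $\mu_\beta$ defined by
\begin{equation}\label{mu}
-\int\beta(f)\,\cT\varphi=\cQ(\varphi\dot\beta(f))+\la\mu_\beta,\varphi\ra
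\end{equation}
is a measure, depends linearly on $\beta$, and satisfies
\begin{equation}\label{mub}
|\mu_\beta|\big((0,T)\times\RR^6\big)\le2C_T\,\kappa(\beta).
\end{equation}
\end{prop}

\begin{proof}
Let $\beta$ be admissible, and let $\cR_{i,n}$ be the terms belonging to $f_n$. By Proposition \ref{comp}, \eqref{R12} and Lemma \ref{basic}, the terms $\beta(f_n)$, $\cR_{1,n}$ and $\cR_{2,n}$ converge as distributions to those of $f$. Hence
\begin{equation}\label{lim}
\cR_{3,n}\longrightarrow\cT\beta(f)-\cR_1-\cR_2\qquad\text{in }\mathcal D' .
\end{equation}
By Fatou's lemma, $\cR_3\in L^1_{loc}$, and the limit in \eqref{lim} is $\cR_3$ plus a non-negative measure. If also $\beta\in\cA$, this measure is $\mu_\beta$, by \eqref{Qform}.

Let $\varphi\ge0$ be a test function supported in $t<T$, and fix $\theta_0>0$. By \eqref{DL},
\[
f'_*\Gamma_\beta(f,f')\le\|\beta\|_\infty f'_*+\dot\beta(f)P'
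\le\|\beta\|_\infty(f'_*+Lf_*)+\frac{\dot\beta(0)\,e}{\log L},
\]
and the same holds for $f_n$. The first term on the right converges in $L^1(B\one_{\theta>\theta_0}\varphi)$, by \eqref{b2}. The second has integral $O(1/\log L)$. By dominated convergence, followed by $L\to\infty$, the part $\theta>\theta_0$ of $\int\cR_{3,n}\varphi$ converges to that of $\int\cR_3\varphi$.

We bound the part $\theta\le\theta_0$ by Proposition \ref{ent}. Letting $\theta_0\to0$, and then $L\to\infty$, we get
\[
\la\mu_\beta,\varphi\ra\le C_T\kappa(\beta)\|\varphi\|_\infty .
\]
A general $\beta\in\cA$ is a difference of two admissible ones, which gives \eqref{mub}.
\end{proof}

\subsection{Removal of the dense regions}
The entropy alone gives only a logarithmic bound on the mass carried by large values of $f$. The next proposition gives a power rate for $F^\delta$, outside a set of small perimeter.

\begin{prop}\label{dense}
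Fix $K$. For small $\delta>0$, put $h=\delta^{120}$. There is a smooth function $\chi:\RR^4\to[0,1]$ such that
\[
\|1-\chi\|_{L^1}+\|\nabla\chi\|_{L^1}\lesssim\delta
\]
and, with $\cG=K\cap\{\chi>0\}$, for all $|y|,|w|\le2h$,
\begin{equation}\label{transl}
\int_{\cG\cap(\cG-y)}\int_{\cB_{1/\delta}}\big|F^\delta(Y+y,v+w)-F^\delta(Y,v)\big|^2dvdY\lesssim\delta .
\end{equation}
\end{prop}

\begin{proof}
All levels $\lambda$ below are dyadic. Choose $\Lambda\sim\delta^{-120}$, and then $\Lambda_1\ge\Lambda$ so large that $\int_K\int f\one_{f>\Lambda_1/2}\le\delta$. Fix $\chi_0\ge0$ equal to $1$ on $K$.

{\bf (1) The cutoff.} Let $m_\lambda$ be the average in Lemma \ref{aver}, for a cutoff $\varphi\ge0$ equal to $1$ on $\cB_{2/\delta}$ and supported in $\cB_{3/\delta}$. Let $\bar m_\lambda$ be its mollification in $Y$ at the scale $\lambda^{-3/4}$. For $\lambda\ge1$,
\[
\|\bar m_\lambda\|_{L^1}\lesssim\lambda^{-1},\qquad
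\|\nabla\bar m_\lambda\|_{L^1}\lesssim\lambda^{-1/4},\qquad
\|m_\lambda-\bar m_\lambda\|^2_{L^2}\lesssim\delta^{-4}\lambda^{-13/12}.
\]
Take a smooth $\eta:\RR\to[0,1]$ with $\eta(0)=1$ and $\eta=0$ on $[1,\infty)$. Set
\[
\chi=\eta\Big(\sum_{\Lambda\le\lambda\le\Lambda_1}\lambda^{1/24}\,\bar m_\lambda\Big).
\]
Then $\|1-\chi\|_{L^1}+\|\nabla\chi\|_{L^1}\lesssim\Lambda^{-5/24}\lesssim\delta$. On $\cG$ we have $\bar m_\lambda<\lambda^{-1/24}$ for all $\Lambda\le\lambda\le\Lambda_1$.

{\bf (2) Large and small values of $f$.} We claim that
\begin{equation}\label{tail}
\|(F-F_\Lambda)^\delta\|^2_{L^2(\cG\times\cB_{1+1/\delta})}\lesssim\delta .
\end{equation}
Only velocities in $\cB_{2/\delta}$ are involved. There, the set $\{f<1/\Lambda\}$ carries a mass $O(\delta^{-3}/\Lambda)$. The set $\{f>\Lambda\}$ is covered by
\[
V_\lambda(Y)=\{v\in\cB_{2/\delta}:\ \varrho(f/\lambda)\ge1/2\},\qquad\lambda\ge\Lambda,
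\]
and $|V_\lambda|\lesssim m_\lambda$ on $K$. The levels $\lambda>\Lambda_1$ carry a mass at most $\delta$. For $Y\in\cG$, we divide the other levels into two groups.

If $m_\lambda>2\lambda^{-1/24}$, then $m_\lambda>2\bar m_\lambda$, and so $m_\lambda\le2\lambda^{1/24}(m_\lambda-\bar m_\lambda)^2$. The mass of $f$ on these $V_\lambda$, integrated over $\cG$, is at most a constant times
\[
\sum_{\lambda\ge\Lambda}\lambda^{25/24}\,\delta^{-4}\lambda^{-13/12}\lesssim\delta^{-4}\Lambda^{-1/24}\lesssim\delta .
\]
Since mollification contracts $L^2$, all the parts considered so far satisfy \eqref{tail}.

Let $Z(Y)$ be the union of the remaining $V_\lambda$, for which $m_\lambda\le2\lambda^{-1/24}$. Then $|Z|\lesssim\Lambda^{-1/24}\sim\delta^5$, and
\[
\|(F\one_Z)^\delta\|^2_{L^2_v}\le\|j_\delta\|_{L^2}^2\|F\one_Z\|^2_{L^1_v}
\lesssim\delta^{-3}|Z|\int f\,dv\lesssim\delta^2\int f\,dv .
\]
This proves \eqref{tail}.

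{\bf (3) Intermediate values.} It remains to prove \eqref{transl} for $F_\Lambda^\delta$. Fix $v\in\cB_{1+1/\delta}$. Apply Lemma \ref{aver} to each term of \eqref{FL}, with $R=2/\delta$ and $\varphi=j_\delta(v-\cdot)$, so that $\|\varphi\|_*\lesssim\delta^{-4}$. This gives
\[
\|F_\Lambda^\delta(\cdot+y,v)-F_\Lambda^\delta(\cdot,v)\|_{L^2(K\cap(K-y))}
\lesssim\delta^{-6}\Lambda^{1/12}h^{1/6}\lesssim\delta^4 .
\]
Squaring and integrating in $v$ gives $O(\delta^5)$. The translation by $w$ contributes $O(h^2\delta^{-2})$, because $\|\nabla_vF_\Lambda^\delta\|_{L^2(K\times\RR^3)}\lesssim1/\delta$.
\end{proof}

\section{Global solutions}

\subsection{An approximate chain rule}
We link the scales by
\[
\delta=\varepsilon^{64},\qquad h=\delta^{120},\qquad\text{so that}\quad h^3=\varepsilon^A,\quad A=23040 .
\]
There is a sequence $\varepsilon\to0$ along which
\begin{equation}\label{pigeon}
N(h^3)\le2A^kN(\varepsilon).
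\end{equation}
Otherwise $N(\exp(-A^i))$ would grow at least like $(2A^k)^i$, contrary to \eqref{H1}. From now on $\varepsilon$ belongs to this sequence.

Fix $0\le\beta\in C_c^2((0,\infty))$, supported in $[a,1/a]$, and put $g=\beta(f)$. Fix $\Theta\in\cA$ and $\varphi\in C_c^\infty((0,T)\times\RR^6)$. Choose $K\subset(0,T)\times\RR^3$ and $R$ so that $K\times\cB_R$ contains a neighborhood of the support of $\varphi$. Let $\chi$ and $\cG$ be given by Proposition \ref{dense}, and let $J$ be convolution with $j_h$ in all seven variables. Define
\[
g_\varepsilon=J(\chi g),\qquad \psi_\varepsilon=J\big(\varphi\,\dot\Theta(g_\varepsilon)\big).
\]
The functions $\psi_\varepsilon$ are bounded by $\|\varphi\|_\infty\|\dot\Theta\|_\infty$, and are supported in $K\times\cB_R$ for small $\varepsilon$. Along a subsequence, $\chi\to1$, $g_\varepsilon\to g$ and $\psi_\varepsilon\to\varphi\dot\Theta(g)$ almost everywhere.

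\begin{prop}\label{energy}
Uniformly along the sequence,
\[
\int\chi^2\iiint Bf_*\one_{E_a}(v)\,[\psi_\varepsilon]^2\,dY\lesssim1 .
\]
\end{prop}

\begin{proof}
{\bf (1) Reductions.} We have $[\psi_\varepsilon]^2\lesssim\min(1,\varpi/h)\one_R$. By \eqref{b2} we may replace $B$ by $B^\flat$. The region $\theta\le h^3$ contributes $O(1)$ by \eqref{b3}. So does the region $|v-v'|\ge1$, by \eqref{b1}.

Elsewhere $\theta>h^3$ and $v,v'\in\cB_{R+1}$. The part where $r<\varepsilon$ or $r>1/\varepsilon$ is at most a constant times
\[
N(h^3)\big(\varepsilon^{3+\gamma}+\varepsilon\big)\int_K\int f\la v\ra^2,
\]
which tends to zero by \eqref{H1}. We are left with the region
\[
\mathcal W=\{\theta>h^3,\ \ |v-v'|<1,\ \ v,v'\in\cB_{R+1},\ \ \varepsilon\le r\le1/\varepsilon\}.
\]

{\bf (2) Translations.} For $\tau=(y,w)$, write $u^\tau(Y,v)=u(Y+y,v+w)$. Since $\dot\Theta$ is Lipschitz, Jensen's inequality gives, on $\mathcal W$,
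\[
[\psi_\varepsilon]^2\lesssim\varpi+\int(j_h*j_h)(\tau)\,\one_\cG(Y+y)\,[g^\tau]^2\,d\tau .
\]
The term $\varpi$ is handled by \eqref{b1}. It suffices to bound, uniformly for $|\tau|\le2h$,
\[
\int_{\cG\cap(\cG-y)}\iiint_{\mathcal W}B^\flat f_*\one_{E_a}(v)\,[g^\tau]^2 .
\]
With $d=|F-F^\delta|$, we have
\begin{equation}\label{four}
f_*\le4\Big(f_*^\tau+d_*^2+(d_*^\tau)^2+\big|F^\delta-(F^\delta)^\tau\big|_*^2\Big).
\end{equation}
Translating $v$ and $v_*$ by $w$ translates $v'$ by $w$, and preserves $r$ and $\theta$. We treat the four terms of \eqref{four} in turn.

For $f_*^\tau$, we translate back. Since $|[g]|\lesssim|[\beta_0(f)]|$, the contribution is $O(1)$ by \eqref{d1}.

For $d_*^2$, we use $[g^\tau]^2\lesssim1$ and integrate in $\sigma$. The contribution is at most a constant times
\begin{equation}\label{cold}
N(h^3)\int_K\iint_{\varepsilon/2\le r\le1/\varepsilon}r^\gamma\one_{E_a\cap\cB_{R+2}}(v)\,d_*^2\,dvdv_*dY .
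\end{equation}
By Proposition \ref{coer} and \eqref{d2}, this is $O(N(h^3)/N(\varepsilon))$, which is $O(1)$ by \eqref{pigeon}.

For $(d_*^\tau)^2$, we discard $\one_{E_a}(v)$ and translate back. Since $\beta$ is supported in $[a,1/a]$,
\[
[g]^2\lesssim\one_{E_a}(v)+\one_{E_a}(v').
\]
Both resulting terms are bounded by a multiple of \eqref{cold}, the second one after using \eqref{cv}.

For the last term, note that $v_*\in\cB_{1/\delta}$ on $\mathcal W$, and that $\int_{\cB_{R+1}}r^\gamma\one_{r\le1/\varepsilon}\,dv\lesssim1/\varepsilon$. By \eqref{transl}, the contribution is $O(N(h^3)\delta/\varepsilon)$, which tends to zero.
\end{proof}

\begin{prop}\label{chain}
For $0\le\beta\in C_c^2((0,\infty))$ and $\Theta\in\cA$,
\[
|\mu_{\Theta\circ\beta}|\big((0,T)\times\RR^6\big)\le2C_T\|\dot\Theta\|_\infty\,\kappa(\beta).
\]
\end{prop}

\begin{proof}
We use $\chi\psi_\varepsilon$ as the test function in \eqref{mu} and let $\varepsilon\to0$.

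{\bf (1) The transport term.} We argue as in \cite{DL2}. The commutator
\[
c_\varepsilon=\cT J(\chi g)-J\cT(\chi g)
\]
is the convolution of $\chi g$ with $v\cdot\nabla_xj_h$. This kernel has mean zero, bounded $L^1$ norm, and support in the ball of radius $h$. Since $\chi g\to g$ in $L^1_{loc}$, it follows that $c_\varepsilon\to0$ in $L^1_{loc}$. Now
\[
-\int g\,\cT(\chi\psi_\varepsilon)=\int\varphi\,\cT\Theta(g_\varepsilon)
-\int\varphi\,\dot\Theta(g_\varepsilon)c_\varepsilon-\int g\psi_\varepsilon\,\cT\chi .
\]
The last integral is $O(\|\nabla\chi\|_{L^1})=O(\delta)$. So the right side tends to $-\int\Theta(g)\cT\varphi$.

{\bf (2) The collision term.} Put $p=\dot\beta(f)$. Since $\chi$ does not depend on $v$, and $P'-P=D^2+2D\sqrt P$,
\[
-2\cQ(\chi\psi_\varepsilon p)=\int\iiint B\Big\{\chi\psi_\varepsilon'(P'-P)[p]
+\chi D^2p[\psi_\varepsilon]+2D\cdot\chi\sqrt P\,p[\psi_\varepsilon]\Big\}dY .
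\]
The integrands converge almost everywhere. The first two terms converge by dominated convergence, in view of \eqref{Qb} and \eqref{apriori}.

In the third term, $Pp^2\lesssim f_*\one_{E_a}(v)$. By Proposition \ref{energy}, the functions $\chi\sqrt P\,p[\psi_\varepsilon]$ are bounded in $L^2(B\,d\sigma dv_*dvdY)$. They therefore converge weakly in this space to their pointwise limit. Since $D\one_K(Y)$ belongs to the same space, we conclude that
\[
\cQ(\chi\psi_\varepsilon p)\longrightarrow\cQ\big(\varphi\,\dot\Theta(\beta(f))\,\dot\beta(f)\big).
\]

Comparing with \eqref{mu} for $\Theta\circ\beta\in\cA$, we obtain
\[
\la\mu_{\Theta\circ\beta},\varphi\ra=\lim_{\varepsilon\to0}\la\mu_\beta,\chi\psi_\varepsilon\ra .
\]
The proposition follows from \eqref{mub} and $|\chi\psi_\varepsilon|\le\|\varphi\|_\infty\|\dot\Theta\|_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $\Theta\in\cA$, with $\dot\Theta$ supported in $[0,z_0]$. Take $\eta\in C_c^\infty((-2,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. For large $M$, set
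\[
\beta_M(z)=z\,\eta\Big(\frac{\log z}{\log M}\Big)^2 .
\]
Direct differentiation gives
\[
|\dot\beta_M|\lesssim1,\qquad \kappa(\beta_M)\lesssim\frac1{\log M},\qquad
z\dot\beta_M^2\lesssim\beta_M\Big(\frac{\beta_M}z+\frac1{\log^2M}\Big).
\]
The function $\Theta-\Theta\circ\beta_M$ belongs to $\cA$ and vanishes on $[1/M,M]$. Its second derivative is
\[
\ddot\Theta-\ddot\Theta(\beta_M)\dot\beta_M^2-\dot\Theta(\beta_M)\ddot\beta_M .
\]
After multiplication by $z$, the last term is $O(1/\log M)$. For $z\le1/M$, the first two are then $O(1/M)$. For $z\ge M$, the first vanishes. The second vanishes unless $\beta_M\le z_0$, in which case $z\dot\beta_M^2\lesssim1/\log^2M$. Thus
\[
\kappa(\Theta-\Theta\circ\beta_M)\lesssim1/\log M .
\]
Write $\mu_\Theta=\mu_{\Theta\circ\beta_M}+\mu_{\Theta-\Theta\circ\beta_M}$. By Proposition \ref{chain} and \eqref{mub}, both terms have mass $O(1/\log M)$ on $(0,T)\times\RR^6$. Hence $\mu_\Theta=0$. By \eqref{Qform}, equation \eqref{ren} holds for every element of $\cA$.

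Now let $\beta$ be admissible. Define admissible $\beta_i\in\cA$ by $\ddot\beta_i=\eta_i\ddot\beta$, where $\eta_i\ge0$ are continuous compactly supported functions increasing to $1$. Then $\beta_i$, $\dot\beta_i$ and $\Gamma_{\beta_i}$ increase to $\beta$, $\dot\beta$ and $\Gamma_\beta$. We pass to the limit in \eqref{ren}, by monotone convergence in $\cR_3$ and dominated convergence in the other terms. So $f$ is a renormalized solution.

Finally, \eqref{lim} now says that $\int\cR_{3,n}\varphi\to\int\cR_3\varphi$ for every test function $\varphi\ge0$. The collision integrands are non-negative and converge almost everywhere. Scheff\'e's lemma gives the convergence in $L^1_{loc}$. \qed

\subsection{Proof of Theorem \ref{thm1}}
The kernel $B_n=B\one_{\theta\ge1/n}$ satisfies $\int B_n\,d\sigma\le C_n(r^\gamma+\la r\ra^{3/2})$. It is locally integrable with subquadratic growth, so the theorem of DiPerna and Lions \cite{DL1,DL3} applies. It provides $0\le f_n\in C([0,\infty);L^1)$ with datum $f_0$ and the following properties:
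\begin{itemize}
\item $\cT\beta(f_n)=\dot\beta(f_n)Q_n(f_n,f_n)$ whenever $|\dot\beta(z)|\lesssim1/(1+z)$;
\item local and global conservation of mass, and conservation of the total momentum;
\item the energy and entropy inequalities, and \eqref{apriori} with $C_T$ depending only on $f_0$ and $T$.
\end{itemize}
By Lemma \ref{alg}, the $f_n$ are solutions in the sense of Definition \ref{def}. Theorem \ref{thm2} gives a renormalized solution $f$ for $B$ with $f(0)=f_0$. The conservation laws pass to the limit because the second moments are bounded. The inequalities pass to the limit by weak lower semicontinuity and Fatou's lemma.

It remains to check the strong convergence at $t=0$. By the convexity of $z\log z$,
\[
\|\sqrt{f(t)}-\sqrt{f_0}\|_{L^2}^2\lesssim H(f(t))+H(f_0)-2H\Big(\frac{f(t)+f_0}2\Big).
\]
The right side tends to zero, since $H(f(t))\le H(f_0)$, $f(t)\rightharpoonup f_0$, and $H$ is weakly lower semicontinuous under the moment bounds. \qed

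\section{Appendix}

We prove Corollary \ref{cor}. Changing $c$ and $\ell$ replaces $B(r,\theta)$ by $c_1B(c_2r,\theta)$, so the following lemma suffices.

\begin{lemm}
The kernel of $U(\rho)=\rho^{-\alpha}e^{-\rho}$, $\alpha\ge1$, satisfies \eqref{H1}--\eqref{H3} with $\gamma=1$ and $b=\theta^{-2}\log(\pi/\theta)$.
\end{lemm}

\begin{proof}
The notation of this proof is independent of the previous sections. Condition \eqref{H1} holds with $k=2$.

{\bf (1) The deflection angle.} Let $E=r^2/4$ be the energy of the relative motion, $p$ the impact parameter, and $U(\rho_0)=E$. Following Firsov \cite{Fir}, we use the variable $w=\rho\sqrt{1-U/E}$, which increases from $0$ to $\infty$ on $\rho>\rho_0$. Put
\[
m=\alpha+\rho,\qquad a=m-\frac\rho m,\qquad q=\frac{mU}{2(E-U)},\qquad \psi=\frac q{1+q},
\]
regarded as functions of $w$ and $E$. Note that $\max(1,m/2)\le a\le m$ and $d\log w/d\log\rho=1+q$. The classical formula $\theta=\pi-2p\int_{w>p}(w^2-p^2)^{-1/2}d\log\rho$ becomes
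\[
\theta=\mathcal I(\psi),\qquad \mathcal I(G)=2\int_p^\infty\frac{p\,G(w)\,dw}{w\sqrt{w^2-p^2}}
=2\int_1^\infty\frac{G(py)\,dy}{y\sqrt{y^2-1}} .
\]
Here $\mathcal I(1)=\pi$. Differentiation gives
\begin{gather*}
w\partial_w\log q=-\frac{a+2q}{1+q}\le-1,\qquad
\psi_1:=-w\partial_w\psi=\frac{q(a+2q)}{(1+q)^3},\\
E\partial_E\log\rho=-\frac\psi m,\qquad E\partial_E\log q=-1+\frac{(a-2)\psi}m .
\end{gather*}
Consequently,
\begin{equation}\label{A1}
|w\partial_w\psi_1|\lesssim m\psi_1,\qquad |E\partial_E\psi|+|E\partial_E\psi_1|\lesssim\psi_1 .
\end{equation}
The angle $\theta$ decreases from $\pi$ to $0$ as $p$ increases, and $J:=-p\partial_p\theta=\mathcal I(\psi_1)>0$. The kernel before symmetrization is
\[
\hat B(r,\theta)=\frac{rp^2}{J\sin\theta},\qquad 0<\theta<\pi .
\]

{\bf (2) Bounds for all angles.} Put $\Lambda=2+\log_+(1/E)+\log(\pi/\theta)$. Then $\rho_0\le\Lambda$. For $\rho\ge2\rho_0$ we have $U\le E/2$, so that $q\le mU/E\le m/2$ and $\rho\le\sqrt2\,w$. If $p\ge\max(1,2\rho_0)$, it follows that $\theta\le\pi q(p)\lesssim e^{-p}/E$. Hence $p\lesssim\Lambda$ in all cases.

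Let $W=2(p+\rho_0+1)$ and $W_1=4(1+q(W))W$. Then $W\lesssim\Lambda$ and $W_1\lesssim\Lambda^2$. Since $wq$ is non-increasing, $\psi(W_1)\le\psi(W)/4\le\psi(p)/4$. For $G\ge0$ we have $\mathcal I(G)\ge2p\int_p^\infty Gw^{-2}dw$. Therefore
\[
J\ge\frac{2p}{W_1}\big(\psi(p)-\psi(W_1)\big)\gtrsim\frac{p\,\psi(p)}{\Lambda^2}\gtrsim\frac{p\theta}{\Lambda^2},
\qquad \pi-\theta=\mathcal I(1-\psi)\gtrsim\frac p{\Lambda^2}.
\]
Splitting the integral at $W$, beyond which $m\lesssim w$, we also get
\[
\mathcal I(m\psi_1)\lesssim\Lambda J+p\psi(p)\lesssim\Lambda^2J .
\]
At fixed $\theta$, \eqref{A1} now gives $|E\partial_E\log p|\lesssim1$ and $|E\partial_E\log J|\lesssim\Lambda^2$. Thus
\begin{equation}\label{A2}
\hat B+|r\partial_r\hat B|\lesssim r\Lambda^6\theta^{-2}.
\end{equation}

{\bf (3) Grazing angles.} Let $\theta\le\theta_r:=c_0\min(E,1/E)^2$, with $c_0$ small. Then $\Lambda\sim\log(1/\theta)$.

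First, $q(p)\le1$. Otherwise, since $|w\partial_w\log q|\lesssim\Lambda$ for $w\le2p$, we would have $\psi\gtrsim1$ on $[p,p+p/\Lambda]$. This would give $\theta\gtrsim\Lambda^{-1/2}$, which is false for small $c_0$. So for $w\ge p$ we have $q\le1$, and hence $\rho\sim w$ and $\psi_1\sim m\psi$.

Next, $\theta\gtrsim\psi(2p)\sim q(2p)$. At $w=2p$ this gives $U\le2Eq\lesssim\theta^{1/2}$, so that $p\gtrsim\log(1/\theta)$. Thus $p\sim\log(1/\theta)$. Using $\psi(w)\le2p\,q(2p)/w$ for $w\ge2p$, we find $J\sim\mathcal I(w\psi)\sim p\theta$. We conclude that
\begin{equation}\label{A3}
\hat B\sim r\theta^{-2}\log(1/\theta)\qquad\text{for }\theta\le\theta_r .
\end{equation}

{\bf (4) Conclusion.} The symmetrized kernel is $B(r,\theta)=\hat B(r,\theta)+\hat B(r,\pi-\theta)$. With $C$ large, put
\[
B^0=Cr\,(\theta+\theta_r)^{-2}\log^6(2+r+1/r).
\]
This function changes by a bounded factor when $r$ is replaced by $\tilde r$, and its angular integral is $O(r\log^7(2+r+1/r))$. This gives \eqref{H3}. The two-sided bound in \eqref{H2} follows from \eqref{A2} and \eqref{A3}. Finally, $\tilde r-r\lesssim r\theta^2$, so \eqref{A2} gives
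\[
|B(\tilde r,\theta)-B(r,\theta)|\lesssim r\Lambda^6 .
\]
This is $O(\theta B^\flat)$ for $\theta\le\theta_r$, and $O(\theta B^0)$ for $\theta\ge\theta_r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, Entropy dissipation and long-range interactions, {\it Arch. Ration. Mech. Anal.} {\bf 152} (2000), 327--355.

\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential, {\it J. Funct. Anal.} {\bf 262} (2012), 915--1010.

\bibitem{AV} R. Alexandre and C. Villani, On the Boltzmann equation for long-range interactions, {\it Comm. Pure Appl. Math.} {\bf 55} (2002), 30--70.

\bibitem{AS} D. Ars\'enio and L. Saint-Raymond, Solutions of the Vlasov--Maxwell--Boltzmann system with long-range interactions, {\it C. R. Math.} {\bf 351} (2013), 357--360.

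\bibitem{BHRV} J.-M. Barbaroux, D. Hundertmark, T. Ried and S. Vugalter, Strong smoothing for the non-cutoff homogeneous Boltzmann equation for Maxwellian molecules with Debye--Yukawa type interaction, arXiv:1512.05134.

\bibitem{BM} D. Blanchard and F. Murat, Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 127} (1997), 1137--1152.

\bibitem{DL1} R. J. DiPerna and P.-L. Lions, On the Cauchy problem for Boltzmann equations: global existence and weak stability, {\it Ann. of Math.} {\bf 130} (1989), 321--366.

\bibitem{DL2} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, {\it Invent. Math.} {\bf 98} (1989), 511--547.

\bibitem{DL3} R. J. DiPerna and P.-L. Lions, Global solutions of Boltzmann's equation and the entropy inequality, {\it Arch. Ration. Mech. Anal.} {\bf 114} (1991), 47--55.

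\bibitem{EH} M. Erbar and Z. He, Passing to the limit in fuzzy Boltzmann equations, arXiv:2505.05838.

\bibitem{Fir} O. B. Firsov, Determination of the forces acting between atoms using the differential effective cross-section for elastic scattering, {\it Zh. Eksp. Teor. Fiz.} {\bf 24} (1953), 279--283.

\bibitem{Fi} J. Fischer, Global existence of renormalized solutions to entropy-dissipating reaction--diffusion systems, {\it Arch. Ration. Mech. Anal.} {\bf 218} (2015), 553--587.

\bibitem{GL} L. Glangetas and H.-G. Li, Sharp regularity and Cauchy problem of the spatially homogeneous Boltzmann equation with Debye--Yukawa potential, arXiv:1512.06665.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, {\it J. Funct. Anal.} {\bf 76} (1988), 110--125.

\bibitem{GSR} F. Golse and L. Saint-Raymond, The incompressible Navier--Stokes limit of the Boltzmann equation for hard cutoff potentials, {\it J. Math. Pures Appl.} {\bf 91} (2009), 508--552.

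\bibitem{GS} P. T. Gressman and R. M. Strain, Global classical solutions of the Boltzmann equation without angular cut-off, {\it J. Amer. Math. Soc.} {\bf 24} (2011), 771--847.

\bibitem{IS} C. Imbert and L. Silvestre, Global regularity estimates for the Boltzmann equation without cut-off, {\it J. Amer. Math. Soc.} {\bf 35} (2022), 625--703.

\bibitem{LN} Y.-L. Luo and J.-X. Nie, Global renormalized solutions for hard potential non-cutoff Boltzmann equation without defect measure, arXiv:2602.12511.

\bibitem{MUXY} Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, Regularity of solutions to the spatially homogeneous Boltzmann equation without angular cutoff, {\it Discrete Contin. Dyn. Syst.} {\bf 24} (2009), 187--212.

\bibitem{Vi} C. Villani, On the Cauchy problem for Landau equation: sequential stability, global existence, {\it Adv. Differential Equations} {\bf 1} (1996), 793--816.

\end{thebibliography}

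\end{document}
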